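# Sliced average variance estimation: arbitrary slice sizes and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhu (2007) showed that a bias-corrected version of sliced average variance estimation (SAVE) is $\sqrt n$ consistent when each slice holds $c\sim n^b$ observations, with $b$ in a subinterval of $(1/4,1/2)$. Their theorem needs more than sixteen moments, and inverse mean and covariance functions whose total variation has order $r<1/4$. We study an exact correction. With eight moments and no smoothness at all, it estimates the SAVE space at the rate $\sqrt n$ for every $4\le c=o(n)$. For the SAVE matrix itself, order $r=3/4$ suffices, and no estimator can go further: the minimax risk is of exact order $n^{-1/2}+(n\log n)^{-2(1-r)}$. We also find the smallest slice sizes for which uncorrected SAVE and the estimator of Li and Zhu are $\sqrt n$ consistent.

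## 1. Introduction

Dimension reduction seeks a few linear combinations of a covariate $x\in\mathbb R^p$ that carry all of its information about a response $Y$. Let $z=\Sigma_x^{-1/2}(x-Ex)$. Sliced inverse regression (SIR) [12] looks for these combinations through $E(z\mid Y)$. SAVE [4, 5] uses the matrix
$$\Gamma=E\{I-\operatorname{Cov}(z\mid Y)\}^2 .$$
We call its range the *SAVE space*. Under the usual linearity and constant covariance conditions it lies in the central dimension reduction space. Those conditions serve only to interpret the target, and we shall not need them.

The standard estimators sort the sample by $Y$ and cut it into $H$ slices of $c$ points. For SIR, Hsing and Carroll [8] and Zhu and Ng [22] obtained asymptotic normality even with $c=2$. Li and Zhu [13] showed that SAVE has a bias of order $1/c$, and proposed a corrected estimator, CSAVE. Their Theorem 3.2 and Corollary 3.1 give its $\sqrt n$ consistency and asymptotic normality. Among other things, they require
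$$c\sim n^b,\qquad \tfrac14<b\le\tfrac12-\max\{r_0+3/q,\ r_1,\ 4/q\}.\tag{1.1}$$
Here $E|z|^q<\infty$, and $r_0,r_1$ are the orders of total variation of $E(z\mid Y=y)$ and $\operatorname{Cov}(z\mid Y=y)$. Thus $q>16$ and $r_0,r_1<1/4$.

The later $\sqrt n$ results for $\Gamma$ that we know replace slicing by smoothing and assume a smooth density for $Y$; see Zhu and Zhu [21] and Nkou [16]. Portier [17] treats inverse regression with a fixed number of random slices. Optimal rates are known for related scalar problems: quadratic functionals of a density [2], variance estimation under fixed design [18] and under a design density bounded above and below [1], and heteroskedasticity testing [9]. These results do not cover $\Gamma$, nor the setting of [13], in which the law of $Y$ is unrestricted.

We obtain the following results.

1. An exactly corrected slicing estimator recovers the SAVE space at the rate $\sqrt n$, with a normal limit, over the whole range $4\le c=o(n)$. The only assumption is a moment condition weaker than $E|z|^8<\infty$.
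2. The same estimator is asymptotically normal about $\Gamma$ for each fixed $c\ge4$ when $r_0=r_1=3/4$ and $q=8$. For smoother models we give an upper limit on $c$ that is sharp in the worst case.
3. For diverging $c$ below that limit, and apart from degenerate cases, SAVE is $\sqrt n$ consistent exactly when $c\gtrsim n^{1/2}$, and CSAVE exactly when $c\gtrsim n^{1/4}$.
4. For all $r_0,r_1\in[0,1)$, the minimax risk for $\Gamma$ has exact order $n^{-1/2}+(n\log n)^{-2(1-r)}$, where $r=\max(r_0,r_1)$. So $3/4$ is the threshold for each of the two functions.

Section 2 deals with slicing estimators and Section 3 with the optimal rate. All proofs are in the Appendix.

## 2. Asymptotic behavior of an exactly corrected estimator

Throughout, $p$ is fixed, $Y$ has a continuous distribution function $F$, and $U=F(Y)$. The estimators use only the ranks of the responses. Put
$$m(u)=E(z\mid U=u),\qquad \Sigma(u)=\operatorname{Cov}(z\mid U=u),\qquad D(u)=I-\Sigma(u),$$
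and let $\varepsilon=z-m(U)$ and $\xi=\varepsilon\varepsilon^T-\Sigma(U)$. We write $|\cdot|$ for the Euclidean or Frobenius norm, vech for half-vectorization, and $\operatorname{sym}X=(X+X^T)/2$. Constants $C$ do not depend on $n$ or $c$.

Let $(z_i,Y_i)$, $i\le n$, be an i.i.d. sample, with $n=cH$, $c\ge4$ and $H\to\infty$. If $c$ does not divide $n$, fewer than $c=o(n)$ observations can be dropped before sorting. The symbol "ave" denotes the average over all ordered tuples of *distinct* indices that lie in a common slice. Define
$$G_{ij}=I-\tfrac12(z_i-z_j)(z_i-z_j)^T,\qquad \hat\Gamma=\operatorname{ave}\,G_{ij}G_{kl}.\tag{2.1}$$
Within a slice this is a U-statistic [7]. It would be exactly unbiased if the conditional law of $z$ were constant on the slice.

No fourfold sum has to be computed. Let $\hat\Sigma(h)$ be the sample covariance of slice $h$, with divisor $c-1$, and let $e_i$ be $z_i$ minus its slice mean. Put
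$$\Lambda_n=\frac1H\sum_h\hat\Sigma(h)^2,\qquad T_n=\frac1H\sum_h\hat\Sigma(h)\operatorname{tr}\hat\Sigma(h),\qquad V_n=\frac1n\sum_i(e_ie_i^T)^2 .$$
Then
$$\hat\Gamma=I-\frac2H\sum_h\hat\Sigma(h)+\frac{(c-1)^2}{c(c-3)}\Lambda_n+\frac{c-1}{c(c-2)(c-3)}T_n-\frac{c}{(c-2)(c-3)}V_n.\tag{2.2}$$
For a single slice, the trace of the last three terms is the known unbiased estimator of $\operatorname{tr}\Sigma^2$; see [6].

Our moment condition, which follows from $E|z|^8<\infty$, is
$$E\big[\{E(|z|^4\mid Y)\}^2\big]<\infty.\tag{M}$$
In statements about limit laws we assume that $c\to c_0\in\{4,5,\dots,\infty\}$. By passing to subsequences, the resulting rates hold without this assumption.

### 2.1. What holds without smoothness?

Let $\mathcal F_n=\sigma(U_1,\dots,U_n)$, and define the *slicing bias*
$$B_n=E(\hat\Gamma\mid\mathcal F_n)-\frac1n\sum_iD(U_i)^2 .$$
Symmetrize $G_{12}G_{34}$ in its four arguments. Let $g_k(\cdot\,;u)$ be the $k$th canonical Hoeffding kernel of the result, when the arguments are independent draws from the law of $z$ given $U=u$. Put $\Omega_k=\int_0^1\operatorname{Cov}_u(\operatorname{vech}g_k)\,du$ and
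$$\psi=D(U)^2-\Gamma-D(U)\xi-\xi D(U).$$
Set $\Delta_\infty=\operatorname{Cov}(\operatorname{vech}\psi)$ and
$$\Delta_c=\Delta_\infty+\frac{72\,\Omega_2}{c-1}+\frac{96\,\Omega_3}{(c-1)(c-2)}+\frac{24\,\Omega_4}{(c-1)(c-2)(c-3)} .$$

**Theorem 2.1.** *Under* (M), $B_n=o_p(1)$ *and*
$$\sqrt n\,(\hat\Gamma-\Gamma-B_n)\Rightarrow W,$$
*where $W$ is symmetric and $\operatorname{vech}W\sim N(0,\Delta_{c_0})$.*

The term $B_n$ may be much larger than $n^{-1/2}$. It does not, however, move the SAVE space.

**Theorem 2.2.** *Assume* (M), *and let $\Gamma$ have rank $k_0$, with $1\le k_0<p$. Let $P$ be the orthogonal projection onto its range, and $\hat P$ the projection onto the $k_0$ leading eigenvectors of $\hat\Gamma$. Then, for $4\le c=o(n)$,*
$$\sqrt n\,(\hat P-P)\Rightarrow (I-P)W\Gamma^++\Gamma^+W(I-P),$$
*where $\Gamma^+$ is the Moore–Penrose inverse.*

**Remark 2.1.** For fixed slices it is classical that slicing keeps the population matrix inside the central space [4]. Theorem 2.2 uses a conditional form of this fact. A limit theorem about the mean with no smoothness assumption, in the spirit of Theorem 2.1, was proved for Chatterjee's rank correlation by Lin and Han [14].

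### 2.2. When is the matrix estimator $\sqrt n$ consistent?

The size of $B_n$ is governed by *squared* increments of $m$ and $\Sigma$. Define
$$d(u,v)=|\Sigma(u)-\Sigma(v)|^2+(1+|\Sigma(u)|+|\Sigma(v)|)\,|m(u)-m(v)|^2+|m(u)-m(v)|^4$$
and $\omega(t)=\int_0^{1-t}d(u,u+t)\,du$.

**Theorem 2.3.** *Assume* (M), *and let $0<s\le1$.*

(i) *If $\omega(t)=O(t^{2s})$ as $t\to0$, then $E|B_n|=O(H^{-2s})$. The same holds with $o$ in both places. Hence $\hat\Gamma$ is $\sqrt n$ consistent for $4\le c=O(n^{1-1/(4s)})$. If in addition $c=o(n^{1-1/(4s)})$ or $\omega(t)=o(t^{2s})$, then*
$$\sqrt n\operatorname{vech}(\hat\Gamma-\Gamma)\Rightarrow N(0,\Delta_{c_0}).\tag{2.3}$$

(ii) *For all $c,H\ge4$ there is a law with $z\sim N(0,I)$ and $\omega(t)\le t^{2s}$ for which $|E\hat\Gamma-\Gamma|\ge H^{-2s}/C$.*

To compare with [13], let
$$v_j(f)=\sup_{y_0\le\dots\le y_j}\ \sum_{i=1}^j|f(y_i)-f(y_{i-1})| .$$
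As in [8, 13, 22], $f$ has *total variation of order $r$* if its restriction to each bounded interval satisfies $v_j(f)=o(j^r)$. In the next statement we regard $m$ and $\Sigma$ as functions of $y$.

**Corollary 2.1.** *Let $1/2<r\le3/4$ and $q\ge8$. Assume* (M) *and the following.*

(1) *The functions $m$ and $\Sigma$ have total variation of order $r$.*

(2) *There are $K_0>0$ and nondecreasing functions $M_0,M_1$ such that, whenever $y,y'\ge K_0$ or $y,y'\le-K_0$,*
$$|m(y)-m(y')|\le|M_0(y)-M_0(y')|,\qquad|\Sigma(y)-\Sigma(y')|\le|M_1(y)-M_1(y')| .$$

(3) *$t^qP\{|M_0(Y)|+|M_1(Y)|^{1/2}>t\}\to0$ as $t\to\infty$.*

*Put $2s=\min\{2-2r,\,1-4/q\}$. Then* (2.3) *holds for $4\le c=O(n^{1-1/(4s)})$, and in particular for every fixed $c\ge4$.*

**Remark 2.2.** The hypotheses of [13, Theorem 3.2], with the tail conditions read on both tails as their proof requires, imply ours with $r=1/2+2/q$. Then $1-1/(4s)\ge1/2-4/q$. Our range therefore contains (1.1) and extends it down to $c=4$. Conditions (4)–(6) of their Theorem 2.2 are not needed.

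### 2.3. When are SAVE and CSAVE $\sqrt n$ consistent?

The two estimators studied in [13] are
$$\mathrm{SAVE}_n=I-\frac2H\sum_h\hat\Sigma(h)+\Lambda_n,\qquad \mathrm{CSAVE}_n=I-\frac2H\sum_h\hat\Sigma(h)+\frac{(c-1)(c\Lambda_n-V_n)}{(c-1)^2+1}.$$
Let $\Xi_1=E\xi^2$ and $\Xi_2=4E\xi^2-E\{\Sigma(U)\operatorname{tr}\Sigma(U)\}$.

**Theorem 2.4.** *Assume* (M) *and $c\to\infty$. Then*
$$c\,(\mathrm{SAVE}_n-\hat\Gamma)\to_p\Xi_1,\qquad c^2(\mathrm{CSAVE}_n-\hat\Gamma)\to_p\Xi_2 .$$
*Suppose also that $B_n=O_p(n^{-1/2})$. If $\Xi_1\ne0$, then $\mathrm{SAVE}_n$ is $\sqrt n$ consistent if and only if $\liminf c/n^{1/2}>0$. If $\Xi_2\ne0$, then $\mathrm{CSAVE}_n$ is $\sqrt n$ consistent if and only if $\liminf c/n^{1/4}>0$.*

**Remark 2.3.** The lower limit in (1.1) thus comes from the estimator CSAVE, and no better analysis could remove it. Also, if $m$ and $\Sigma$ are Lipschitz in $u$, uncorrected SAVE satisfies (2.3) for $n^{1/2}\ll c\ll n^{3/4}$. The assertion in [13] that SAVE cannot be $\sqrt n$ consistent should therefore be confined to $c=o(\sqrt n)$.

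In practice $z_i$ is replaced by $\hat z_i=\hat\Sigma_x^{-1/2}(x_i-\bar x)$.

**Corollary 2.2.** *If the $\hat z_i$ are used, Theorems 2.1, 2.2, 2.3(i) and 2.4 and Corollary 2.1 remain valid, with the same $B_n$. The only change is that $\psi$ becomes $\psi+\ell(z)$, where $\ell(z)$ is the linear function of $zz^T-I$ defined in* (A.7).

## 3. The optimal rate

### 3.1. The minimax risk

Fix $A\ge2p(p+2)$ and $r_0,r_1\in[0,1)$. Let $\mathcal P(r_0,r_1)$ consist of the laws of $(z,Y)$ with $Y$ continuous, $Ez=0$, $\operatorname{Cov}z=I$ and
$$E(|z|^4\mid Y)\le A,\qquad v_j(m)\le Aj^{r_0},\qquad v_j(\Sigma)\le Aj^{r_1}\quad(j\ge1).$$
This is a uniform version of the total variation conditions. Like $\Gamma$, it is invariant under strictly increasing transformations of $Y$.

**Theorem 3.1.** *Let $r=\max(r_0,r_1)$. As $n\to\infty$,*
$$\inf_{\tilde\Gamma}\ \sup_{\mathcal P(r_0,r_1)}E|\tilde\Gamma-\Gamma|\ \asymp\ \begin{cases}n^{-1/2},&r\le3/4,\\ (n\log n)^{-2(1-r)},&r>3/4,\end{cases}$$
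*where the infimum is over all estimators based on $(z_i,Y_i)_{i\le n}$. The lower bound holds already for laws under which $z\sim N(0,I)$ and $Y$ depends on $z$ only through its first coordinate. For $r\le3/4$ the rate is attained by $\hat\Gamma$ with $c=4$. For $r>3/4$ it is attained by* (3.1) *below.*

**Remark 3.1.** An $s$-Hölder function on $[0,1]$ has $v_j=O(j^{1-s})$, so $r=3/4$ corresponds to the familiar smoothness threshold $1/4$ of [2]. For $s<1/4$, a constant variance can be estimated at the rate $n^{-2s}$ under an equispaced design [18], and at the rate $n^{-4s/(1+4s)}$ under a design density bounded above and below [1]. The rate $(n\log n)^{-2s}$ of Theorem 3.1 lies strictly between the two.

### 3.2. An estimator for the rough case

For $r>3/4$, slices of size four give the rate $n^{-2(1-r)}$. The logarithm is gained by extrapolating over rank lags. Choose $\delta>0$ with $\delta\log729<2r-3/2$, and let $L=\lceil\delta\log n\rceil$. With the Laguerre polynomials $\mathcal L_j(t)=\sum_i\binom ji(-t)^i/i!$, put
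$$R=\Big(\sum_{j=1}^Lj^2\Big)^{-1/2}\sum_{j=0}^{L-1}(L-j)\mathcal L_j,\qquad w_l=(R^2)^{(l-1)}(0),\quad1\le l<2L .$$
Draw $N\sim\text{Poisson}(n/2)$ independently of the data. If $N>n$, set $\check\Gamma=0$. Otherwise sort the first $N$ observations by $Y$, index them by rank, and set
$$\check\Gamma=\frac2n\sum_{l_1,l_2,l_3}w_{l_1}w_{l_2}w_{l_3}\sum_{i=1}^{N-l_1-l_2-l_3}\operatorname{sym}\big(G_{i,\,i+l_1}\,G_{i+l_1+l_2,\ i+l_1+l_2+l_3}\big).\tag{3.1}$$
Averaging over $N$ removes the randomization without increasing the risk. The weights are large and $\delta$ depends on $r$. We use (3.1) to identify the rate and make no claim about its performance in small samples.

## APPENDIX

### A.1. Proofs for Section 2

**Proof of (2.2).** Work in one slice. Let $R_{ij}=I-G_{ij}$, $X=\sum e_ie_i^T=(c-1)\hat\Sigma(h)$ and $Z=\sum(e_ie_i^T)^2$. Since $\sum e_i=0$,
$$\sum_jR_{ij}=\tfrac12(ce_ie_i^T+X),\qquad\sum_{i,j}R_{ij}=cX,\qquad2\sum_{i,j}R_{ij}^2=cZ+X\operatorname{tr}X+2X^2 .$$
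By inclusion and exclusion, the sum of $R_{ij}R_{kl}$ over distinct indices is
$$(cX)^2-4\sum_i\Big(\sum_jR_{ij}\Big)^2+2\sum_{i,j}R_{ij}^2=(c-1)(c-2)X^2+X\operatorname{tr}X-c(c-1)Z .$$
Divide by $c(c-1)(c-2)(c-3)$, and note that $R_{ij}$ averages to $\hat\Sigma(h)$ over distinct pairs. □

**Lemma A.1.** *Let $d_0\ge0$ be symmetric and measurable on $(0,1)^2$. Put $\omega_0(t)=\int_0^{1-t}d_0(u,u+t)\,du$ for $t<1$, and $\omega_0(t)=0$ otherwise. Then*
$$E\operatorname{ave}d_0(U_i,U_j)\le8\int_0^\infty\omega_0(x/H)e^{-x/4}\,dx .$$
*In particular, $\operatorname{ave}|f(U_i)-f(U_j)|^q=o_p(1)$ for every $f\in L^q(0,1)$, $1\le q<\infty$.*

*Proof.* There are $n(c-1)$ ordered pairs within slices. Two points in one slice have at most $c-2$ points between them. Hence the expectation is at most
$$\frac{2(n-1)}{c-1}\int_0^1\omega_0(t)\,P\{\operatorname{Bin}(n-2,t)\le c-2\}\,dt .$$
By the exponential Markov inequality the probability is at most $\min(1,e^{c-nt/4})$. At $t=x/H$ this is at most $e^{1-x/4}$, which gives the bound. The last assertion follows from continuity of translation in $L^q$ and dominated convergence. □

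Under (M), the conditional expectation of a monomial in $z$ of degree $1\le j\le4$ belongs to $L^{8/j}(0,1)$. Call $\Psi(u_1,\dots,u_k)$ a *moment polynomial* if it is a linear combination of products of such conditional moments, each evaluated at one of the $u_i$, with degrees adding up to at most 8 in each product. For fixed $k\le c$,
$$\operatorname{ave}\Psi(U_{i_1},\dots,U_{i_k})\to_p\int_0^1\Psi(u,\dots,u)\,du.\tag{A.1}$$
Indeed, Hölder's inequality and Lemma A.1 allow us to change the argument of one factor after another to $U_{i_1}$. The law of large numbers then applies.

**Proof of Theorem 2.1.** Call a real symmetric polynomial $g(z_1,\dots,z_4)$ *admissible* if it has degree at most 2 in each argument and at most 4 in total. Let $\hat g=\operatorname{ave}g$. Let $\gamma(u)$ and $g_k(\cdot\,;u)$ be the mean and the canonical kernels of $g$ under the law of $z$ given $U=u$, and put $\sigma_k^2=\int E_ug_k^2\,du$. By (A.1), $E(\hat g\mid\mathcal F_n)\to_p\int\gamma$. We claim that
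$$\sqrt n\{\hat g-E(\hat g\mid\mathcal F_n)\}+\frac1{\sqrt n}\sum_i\Big\{\gamma(U_i)-\int\gamma\Big\}\Rightarrow N\big(0,\operatorname{Var}\gamma(U)+\sigma^2\big),\tag{A.2}$$
where $\sigma^2=c_0\sum_{k=1}^4\binom4k^2\binom{c_0}k^{-1}\sigma_k^2$, read as $16\sigma_1^2$ when $c_0=\infty$.

Given $\mathcal F_n$, the $z_i$ are independent. For a four-element subset $\mathcal I$ of a slice, write $g_{\mathcal I}=\sum_{\mathcal J\subset\mathcal I}g_{\mathcal I,\mathcal J}$ for the conditional Hoeffding decomposition of $g(z_i:i\in\mathcal I)$. Terms with different $\mathcal J$ are conditionally orthogonal. If $|\mathcal J|=k$, the component of $\hat g$ indexed by $\mathcal J$ is $H^{-1}\binom4k\binom ck^{-1}$ times the mean of $g_{\mathcal I,\mathcal J}$ over $\mathcal I\supset\mathcal J$. By Jensen's inequality, the components of order $k\ge1$ have total conditional variance at most
$$Cn^{-1}c^{1-k}\operatorname{ave}E(g_{\mathcal I}^2\mid\mathcal F_n).\tag{A.3}$$
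The average here is $O_p(1)$ by (A.1).

*The case $c\to\infty$.* By (A.3), the orders $k\ge2$ are negligible. The first-order part differs from $4n^{-1}\sum_ig_1(z_i;U_i)$ by a conditionally centered variable with conditional variance at most
$$\frac{16}n\operatorname{ave}E\big[\{g_{\mathcal I,\{i\}}-g_1(z_i;U_i)\}^2\mid\mathcal F_n\big].$$
The conditional expectation is a moment polynomial that vanishes on the diagonal, so this bound is $o_p(1/n)$. The ordinary central limit theorem now gives (A.2).

*The case of fixed $c$.* Write $\hat g=H^{-1}\sum_h\hat g_h$, where the slice statistics $\hat g_h$ are conditionally independent. The conditional variance of $\hat g_h$ is a symmetric moment polynomial in the $U_i$ of slice $h$. By (A.1) and Hoeffding's variance formula, $n\operatorname{Var}(\hat g\mid\mathcal F_n)\to_p\sigma^2$.

To check Lindeberg's condition, put $b_i=1+|z_i|^4$. Admissibility gives $\hat g_h^2\le C\sum b_ib_j$, summed over $i\ne j$ in slice $h$. By conditional independence and the Cauchy–Schwarz inequality,
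$$E\operatorname{ave}b_ib_j1\{b_ib_j>t^2\}\le2\,\|E(b_11\{b_1>t\}\mid U_1)\|_{L^2}\,\|E(b_1\mid U_1)\|_{L^2}.$$
The right side is free of $n$, and by (M) it tends to zero as $t\to\infty$. So, for a uniformly chosen slice $h$, the variables $\hat g_h^2$ are uniformly integrable in $n$. The same is then true of $\{\hat g_h-E(\hat g_h\mid\mathcal F_n)\}^2$, and the conditional Lindeberg condition holds in probability.

The conditional characteristic function of the first term of (A.2) therefore converges in probability to that of $N(0,\sigma^2)$. The second term is $\mathcal F_n$-measurable and asymptotically normal. This proves (A.2).

Finally, every linear functional of the symmetrized $G_{12}G_{34}$ is admissible. For this kernel $\gamma=D^2$ and $4g_1=-(D\xi+\xi D)$. Hence $B_n=o_p(1)$, and the limit law follows by the Cramér–Wold device. □

**Proof of Theorem 2.2.** We have $E(G_{ij}\mid\mathcal F_n)=\bar G(U_i,U_j)$, where
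$$\bar G(u,v)=\tfrac12\{D(u)+D(v)\}-\tfrac12\{m(u)-m(v)\}\{m(u)-m(v)\}^T .$$
Because the indices in (2.1) are distinct,
$$E(\hat\Gamma\mid\mathcal F_n)=\operatorname{ave}\bar G(U_i,U_j)\bar G(U_k,U_l).$$
From $(I-P)\Gamma(I-P)=0$ we get $(I-P)D(U)=0$ almost surely. Since $ED(U)=E\{m(U)m(U)^T\}$, also $(I-P)m(U)=0$ almost surely. It follows that $B_n=PB_nP$.

Let $\Pi$ map a symmetric matrix to the projection onto its $k_0$ leading eigenvectors. This map is smooth near $\Gamma$, and its derivative at $\Gamma$ is $X\mapsto(I-P)X\Gamma^++\Gamma^+X(I-P)$. As $B_n=PB_nP=o_p(1)$, we have $\Pi(\Gamma+B_n)=P$ with probability tending to one. On that event $\hat P-P=\Pi(\hat\Gamma)-\Pi(\Gamma+B_n)$. The mean value theorem and Theorem 2.1 finish the proof. □

The following family of laws is used in all our examples. Let $\zeta$ be the first coordinate of $z\sim N(0,I)$, and let $\zeta_0$ be the median of $|\zeta|$. Put
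$$h_1=\frac{\operatorname{sign}\zeta}{E|\zeta|},\qquad h_2=\frac{\operatorname{sign}(|\zeta|-\zeta_0)}{E\{\zeta^2\operatorname{sign}(|\zeta|-\zeta_0)\}} .$$
The denominators are about $0.80$ and $0.86$, so $|h_1|,|h_2|\le2$. For $\theta\in[-1/8,1/8]^2$, let $Q_\theta$ have density $1+\theta_1h_1+\theta_2h_2\in[1/2,3/2]$ with respect to $N(0,I)$. With $\mathbf e$ the first coordinate vector,
$$Q_\theta\text{ has mean }\theta_1\mathbf e\text{ and covariance }I+(\theta_2-\theta_1^2)\mathbf e\mathbf e^T.\tag{A.4}$$
The map $\theta\mapsto Q_\theta$ is affine, and $\chi^2(Q_\theta,Q_{\theta'})\le16|\theta-\theta'|^2$. Suppose that $z$ given $Y$ has law $Q_{\theta(Y)}$ and that $E\theta(Y)=0$. Then $z\sim N(0,I)$, $Y$ depends on $z$ only through $\zeta$, and $E(|z|^4\mid Y)\le2p(p+2)$.

**Proof of Theorem 2.3.** (i) Write $D_i=D(u_i)$ and $m_i=m(u_i)$. We have
$$2\operatorname{sym}(D_iD_k)=D_i^2+D_k^2-(D_i-D_k)^2 .$$
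Moreover $|D_k||m_i-m_j|^2\le Cd(u_i,u_j)+d(u_i,u_k)$, and $|m_1-m_2|^2|m_3-m_4|^2\le d(u_1,u_2)+d(u_3,u_4)$. Therefore
$$\Big|\operatorname{sym}\{\bar G(u_1,u_2)\bar G(u_3,u_4)\}-\frac14\sum_{j=1}^4D_j^2\Big|\le C\sum_{i<j}d(u_i,u_j).\tag{A.5}$$
Averaging gives $|B_n|\le C\operatorname{ave}d(U_i,U_j)$. Under (M), $\omega$ is bounded. Lemma A.1 gives the bounds on $E|B_n|$, using dominated convergence for the $o$ version. Theorem 2.1 gives the rest.

(ii) Let $\kappa=\lfloor H/4\rfloor$ and $\theta(u)=(0,\tfrac18H^{-s}\cos(2\pi\kappa u+\varphi))$. Then $m=0$ and $\omega(t)\le t^{2s}$, and $B_n=-\frac12\operatorname{ave}\{D(U_i)-D(U_j)\}^2$. Also $EB_n=E\hat\Gamma-\Gamma$. The mean of $-E(B_n)_{11}$ over a uniform phase $\varphi$ is
$$\frac{H^{-2s}}{128}\,E\operatorname{ave}\big[1-\cos\{2\pi\kappa(U_i-U_j)\}\big].$$
Among pairs within slices, the expected proportion at distance less than $1/(8H)$ is at most $(n-1)/\{4H(c-1)\}\le1/3$. At most half of the slices have range exceeding $2/H$. So an expected proportion of at least $1/6$ satisfies $\kappa|U_i-U_j|\in[1/64,1/2]$. Some phase therefore gives the claim. □

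**Proof of Corollary 2.1.** Among the increments of a function $f$ over nonoverlapping intervals, the $j$th largest is at most $v_{2j}(f)/j$. Apply this along each grid of step $t$, and integrate over the position of the grid. For $f$ defined on a subinterval of $(0,1)$ we obtain
$$\int|f(u+t)-f(u)|^2du\le t\sum_{j\le1/t}\{v_{2j}(f)/j\}^2,\tag{A.6}$$
the integral being over those $u$ for which both points lie in the subinterval.

Choose $K>K_0$ so that $P(K_0<Y<K)>0$ unless $P(Y>K_0)=0$, and likewise on the left. For small $t$, the quantiles at $u$ and $u+t$ then lie both in $[-K,K]$ or both in one tail of condition (2). On $[-K,K]$ the functions $m$ and $\Sigma$ are bounded. By (A.6) and $r>1/2$, pairs of the first kind contribute $o(t^{2-2r})$ to $\omega(t)$.

Consider the right tail, writing all functions in terms of $u$. By (2) and (3),
$$\beta(u):=1+|m|+|M_0|+|\Sigma|^{1/2}+|M_1|^{1/2}=o\{(1-u)^{-1/q}\}\qquad(u\to1).$$
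The range $u>1-2t$ contributes at most $C\int_{1-2t}^1\beta^4=o(t^{1-4/q})$. Let $\beta_t=o(t^{-1/q})$ be the supremum of $\beta$ over the part of the tail with $u\le1-t$. For $u\le1-2t$,
$$d(u,u+t)\le C\beta_t^2\{M_1(u+t)-M_1(u)\}+C\beta_t^3\{M_0(u+t)-M_0(u)\}.$$
The integral of the right side telescopes to at most $Ct\beta_t^4=o(t^{1-4/q})$. The left tail is symmetric. Hence $\omega(t)=o(t^{2s})$, and Theorem 2.3 applies. □

**Proof of Theorem 2.4.** Let $\|X\|_q^q=n^{-1}\sum_i|X_i|^q$, and let $\bar X_i$ be the mean of $X$ over the slice containing $i$. Write $m_i=m(U_i)$ and $\Sigma_i=\Sigma(U_i)$. Lemma A.1 gives $\|m-\bar m\|_4+\|\Sigma-\bar\Sigma\|_2=o_p(1)$. Conditional independence gives $E\|\bar\varepsilon\|_4^4=O(c^{-2})$ and $E\|\bar\xi\|_2^2=O(c^{-1})$.

Since $e-\varepsilon=m-\bar m-\bar\varepsilon$, we get $\|ee^T-\varepsilon\varepsilon^T\|_2=o_p(1)$, and then $\|\overline{ee^T}-\Sigma\|_2=o_p(1)$. Consequently
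$$V_n\to_pE(\varepsilon\varepsilon^T)^2,\qquad\Lambda_n\to_pE\Sigma(U)^2,\qquad T_n\to_pE\{\Sigma(U)\operatorname{tr}\Sigma(U)\}.$$
In particular $V_n-\Lambda_n\to_pE\xi^2$. Expanding the coefficients in (2.2) gives
$$\mathrm{SAVE}_n-\hat\Gamma=\frac{V_n-\Lambda_n}{c}+O_p(c^{-2}),\qquad\mathrm{CSAVE}_n-\hat\Gamma=\frac{4V_n-4\Lambda_n-T_n}{c^2}+O_p(c^{-3}).$$
This proves the two limits. The criteria follow, because $\hat\Gamma-\Gamma=O_p(n^{-1/2})$ when $B_n=O_p(n^{-1/2})$. □

**Proof of Corollary 2.2.** Let $\hat\Gamma(X)$ be (2.1) computed from the vectors $Xz_i$. The feasible estimator is $\hat\Gamma(X_n)$, with $X_n=\hat\Sigma_x^{-1/2}\Sigma_x^{1/2}$. By the delta method, $X_n=I+n^{-1}\sum_i\mathcal E(z_i)+o_p(n^{-1/2})$, where $\mathcal E(z)$ is linear in $zz^T-I$.

The coefficients of the polynomial $\hat\Gamma(X)$ are averages of admissible kernels. They therefore converge in probability to those of $\Gamma(X)=E\{I-X\Sigma(U)X^T\}^2$. Thus
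$$\hat\Gamma(X_n)=\hat\Gamma+\frac1n\sum_i\ell(z_i)+o_p(n^{-1/2}),\qquad\ell(z)=\frac{d}{dt}\Gamma(I+t\mathcal E(z))\Big|_{t=0}.\tag{A.7}$$
Adding $\frac14\sum_{j=1}^4\ell(z_j)$ to the kernel preserves admissibility and leaves $g_2,g_3,g_4$ unchanged. So (A.2) gives Theorem 2.1 with $\psi+\ell$ in place of $\psi$. The other results follow as before, since $\Lambda_n,T_n,V_n$ change by $o_p(1)$. □

### A.2. Proof of Theorem 3.1

**The upper bound.** If $r>1/2$, then (A.6) gives $\omega(t)\le Ct^{2-2r}$ uniformly over the class. If $r\le3/4$, the class is contained in $\mathcal P(3/4,3/4)$. Lemma A.1, (A.3) and (A.5) then give $E|\hat\Gamma-\Gamma|\le Cn^{-1/2}$ for $c=4$.

Let $r>3/4$, and define
$$K(t)=e^{-t}R(t)^2=\sum_lw_l\,e^{-t}\frac{t^{l-1}}{(l-1)!}.$$
The $\mathcal L_j$ are orthonormal for the weight $e^{-t}$, so $K$ is a probability density on $(0,\infty)$. The recurrence $t\mathcal L_j=(2j+1)\mathcal L_j-(j+1)\mathcal L_{j+1}-j\mathcal L_{j-1}$ gives
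$$\int_0^\infty te^{-t}\Big(\sum_ja_j\mathcal L_j\Big)^2dt=\sum_j(j+1)(a_j-a_{j+1})^2 .$$
Hence $K$ has mean $3/(2L+1)$. Since $\sum_i2^i|\mathcal L_j^{(i)}(0)|=3^j$, Leibniz's rule and the Cauchy–Schwarz inequality give
$$\sum_l|w_l|\le\Big(\sum_i2^i|R^{(i)}(0)|\Big)^2\le\sum_{j<L}9^j\le9^L .$$

We may analyze (3.1) as if an infinite sample were available, because the event $N>n$ adds at most $|\Gamma|P(N>n)=O(1/n)$ to the risk. The pairs $(U_i,z_i)_{i\le N}$ then form a Poisson process of total intensity $n/2$.

Let $t_1,t_2,t_3$ be independent with density $(n/2)K(nt/2)$, and let $t$ be their sum. The multivariate Mecke formula [10, Theorem 4.4] evaluates an expected sum over distinct points of the process by adding those points and integrating against the intensity. It gives
$$E\check\Gamma=E\int_0^{(1-t)_+}\operatorname{sym}\{\bar G(u,u+t_1)\bar G(u+t_1+t_2,u+t)\}\,du .$$
By (A.5) and the boundedness of $D$, the integral is within $Ct^{2-2r}$ of $\Gamma$. Since $2-2r<1$, Jensen's inequality yields $|E\check\Gamma-\Gamma|\le C(nL)^{-2(1-r)}$.

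The Poisson Poincaré inequality [10, Theorem 18.7] bounds a variance by the expected squared effect of adding one point, integrated against the intensity. Adding a point creates or removes at most $CL$ terms of an inner sum in (3.1). Given all the $U$-values, each term has a bounded second moment. Each entry of an inner sum therefore has variance at most $CnL^2$, and
$$E|\check\Gamma-E\check\Gamma|\le C\,729^LLn^{-1/2}=o\{(n\log n)^{-2(1-r)}\}$$
by the choice of $\delta$. This proves the upper bound.

**The lower bound.** Put $b=1/16$. Let $Y$ be uniform on $(0,1)$, with $\theta(Y)=(0,t)$ on one half and $(0,-t)$ on the other. Then $\Gamma_{11}=t^2$. Le Cam's two-point bound with $t=b$ and $t=b(1+n^{-1/2})$ gives the order $n^{-1/2}$.

Now let $r>3/4$. We construct two priors that cannot be distinguished from ranks, and then show that the values of $Y$ give no further help. Moment matching through polynomial approximation comes from [3, 11, 19], and was used for discrete covariates in [20]. Offsetting a change of variance by a random mean, through signed corrections to a common prior, appears in [1]; see also [18]. The use of Ramsey's theorem to obtain order invariance follows [15]. We combine these ideas with a recursive insertion of intervals, which keeps $\Sigma$ piecewise constant when only $m$ may be rough.

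*Step 1: a signed measure.* Let $L=\lceil2\log n\rceil$, $\lambda_1=L/40$ and $\lambda_0=1/(160L)$. For a polynomial $\pi$ of degree at most $L$, Markov's inequality gives $\|\pi'\|_\infty\le2L^2\|\pi\|_\infty/\lambda_1$ on $[0,\lambda_1]$. As $\lambda_0=\lambda_1/(4L^2)$, it follows that $|\pi(0)|\le2\sup_{[\lambda_0,\lambda_1]}|\pi|$. By the Hahn–Banach and Riesz theorems there is a signed measure $\mu$ on $[\lambda_0,\lambda_1]$ with
$$\|\mu\|\le2,\qquad\int d\mu=1,\qquad\int\lambda^jd\mu=0\quad(1\le j\le L).\tag{A.8}$$
Here $\|\cdot\|$ is the total variation norm.

Put $\tau=1/24$, $\eta_{\pm1}=1$ and $\eta_0=-2$. For a hypothesis $i\in\{0,1\}$ and a label $\beta\in\{-1,0,1\}$, define the positive measure
$$\nu^i_\beta(d\lambda)=\tau\lambda^{-1}(2|\mu|+i\eta_\beta\mu)(d\lambda).$$
With $\rho=6\tau\|\mu\|\le1/2$, we have $\rho^i_\beta:=\int\lambda\,d\nu^i_\beta=\rho/3+i\tau\eta_\beta$ and $\sum_\beta\rho^i_\beta=\rho$.

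*Step 2: a random step function.* Under hypothesis $i$, an $(\alpha,\lambda)$-*block* is built recursively. Start with an interval of length $\lambda$ labeled $\alpha$. For each $\beta$, place on it an independent Poisson process of intensity $dx\,\nu^i_\beta(d\lambda')$. At each point $(x,\lambda')$, cut the interval at $x$ and insert an independent $(\beta,\lambda')$-block.

Generation $g$ has expected total length $\lambda\rho^g$, so the expected final length is at most $2\lambda$. Inserted intervals have length at least $\lambda_0$, so the recursion stops almost surely.

Take a $(0,2n)$-block. Let $S\ge2n$ be its final length, and let $f:[0,1]\to\{-1,0,1\}$ be its label function after rescaling. Let $S_\beta$ be the total length of the inserted intervals labeled $\beta$. Summing over generations writes $S_\beta-\rho^i_\beta S$ as a sum of martingale differences, of total variance at most $\lambda_1ES\le4n\lambda_1$. Hence $S_\beta=\rho^i_\beta S+O_p(\sqrt{nL})$.

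As $\sum_\beta S_\beta=S-2n$, we have $S\le5n$ with probability tending to one. The number of jumps of $f$ is at most $2(S-2n)/\lambda_0$. So, with probability tending to one, $f$ is *good*, meaning that it has fewer than $N_0=1000nL$ jumps and
$$\Big|\int f\Big|\le\frac L{\sqrt n},\qquad\Big|\int f^2-\frac{2\rho}3-2i\tau\Big|\le\frac L{\sqrt n}.\tag{A.9}$$

*Step 3: the laws.* Put $a=N_0^{\,r-1}/16$, so that $a^2\asymp(n\log n)^{-2(1-r)}$. Since $3/4<r<1$, we have $aL\to0$ and $aL/\sqrt n=o(a^2)$. Define parameters as follows.

- Case I, $r_1\ge r_0$: let $\theta^i_\alpha=(0,a\alpha)$ and $\theta^*=(0,0)$.
- Case II, $r_0>r_1$: let $\theta^i_\alpha=(a\alpha,\ b+a^2\alpha^2+2(1-i)\tau a^2)$ and $\theta^*=(0,\ b+a^2(2\rho/3+2\tau))$.

Write $Q^i_\alpha=Q_{\theta^i_\alpha}$. Because $Q_\theta$ is affine in $\theta$ and $\sum_\beta\eta_\beta=0$, in both cases
$$Q^0_\alpha-Q^1_\alpha=\tau\sum_\beta\eta_\beta Q^1_\beta\qquad\text{for every }\alpha.\tag{A.10}$$

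Let $J=N_0n^2$, and let $j_1<j_2<\cdots$ be integers to be chosen in Step 5. For good $f$, define a law $P^i_f$ as follows. Draw $\iota$ uniformly from $\{1,\dots,2J\}$ and $Y$ uniformly from $[j_\iota,j_\iota+1)$. If $\iota\le J$, draw $z$ from $Q^i_{f(\iota/J)}$. If $\iota>J$, draw $z$ from $Q_{-\bar\theta}$, where $\bar\theta=J^{-1}\sum_{\iota\le J}\theta^i_{f(\iota/J)}$. The parameters average to zero, so $z\sim N(0,I)$.

We check membership in the class using (A.4). In Case I, $m=0$ and $\Sigma$ has at most $N_0$ jumps, each of size at most $2a$. In Case II, $m$ has at most $N_0$ such jumps, and $\Sigma$ has a single jump, of size less than 1. Since $2a\min(j,N_0)\le j^r$, we have $P^i_f\in\mathcal P(r_0,r_1)$ in both cases.

By (A.9), uniformly in good $f$,
$$|\bar\theta-\theta^*|\le CaL/\sqrt n.\tag{A.11}$$
It follows that $\Gamma_{11}(P^i_f)=\gamma_i+o(a^2)$ uniformly, where
$$\gamma_i=\begin{cases}a^2(\rho/3+i\tau)&\text{in Case I},\\ \frac12\{b+2(1-i)\tau a^2\}^2+\frac12(\theta_2^*)^2&\text{in Case II}.\end{cases}$$
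In both cases $|\gamma_1-\gamma_0|\ge\tau a^2/8$.

*Step 4: ranks do not separate the priors.* Put a Poisson process of unit rate on a finished block. At each point with label $\alpha$, draw a vector from $Q^i_\alpha$. Reading these vectors from left to right gives a finite sequence, the *word* of the block. Let $W^i_{\alpha,\lambda}$ be its law, averaged over the construction of the block.

The finite signed measures on words form a Banach algebra under the total variation norm. The product is induced by concatenation, and the unit $\mathbf 1$ is the point mass at the empty word.

Along the initial interval of a block, sample points and insertions together form a Poisson process of finite rate. Each of its points contributes an independent word. The compound Poisson formula therefore gives
$$W^i_{\alpha,\lambda}=\exp(\lambda\mathcal A^i_\alpha),\qquad\mathcal A^i_\alpha=Q^i_\alpha-\mathbf 1+\sum_\beta\int(W^i_{\beta,\lambda'}-\mathbf 1)\,\nu^i_\beta(d\lambda').\tag{A.12}$$
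The word of a $(\beta,\lambda)$-block is nonempty with probability at most $2\lambda$. Thus $\|W^i_{\beta,\lambda}-\mathbf 1\|\le4\lambda$ and $\|\mathcal A^i_\alpha\|\le2+4\rho\le4$.

Let $d_*=\max_\alpha\|\mathcal A^1_\alpha-\mathcal A^0_\alpha\|$. All the exponentials in (A.12) are probability measures, so Duhamel's formula gives
$$\|W^1_{\alpha,\lambda}-W^0_{\alpha,\lambda}\|=\Big\|\int_0^\lambda W^1_{\alpha,t}(\mathcal A^1_\alpha-\mathcal A^0_\alpha)W^0_{\alpha,\lambda-t}\,dt\Big\|\le\lambda d_*.\tag{A.13}$$
The difference $\mathcal A^1_\beta-Q^1_\beta$ does not depend on $\beta$. Hence (A.10) can be written as $Q^0_\alpha-Q^1_\alpha=\tau\sum_\beta\eta_\beta\mathcal A^1_\beta$. Subtracting the two versions of (A.12) now yields
$$\mathcal A^1_\alpha-\mathcal A^0_\alpha=\sum_\beta\int(W^1_{\beta,\lambda}-W^0_{\beta,\lambda})\,\nu^0_\beta(d\lambda)+\tau\sum_\beta\eta_\beta\Big\{\int\frac{\exp(\lambda\mathcal A^1_\beta)-\mathbf 1}{\lambda}\,\mu(d\lambda)-\mathcal A^1_\beta\Big\}.$$
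Expand the exponential and use (A.8). Each expression in braces has norm at most
$$8\sum_{j>L}\frac{(4\lambda_1)^j}{j!}\le8\sum_{j>L}(e/10)^j\le5e^{-L}.$$
With (A.13) we get $d_*\le\rho d_*+20\tau e^{-L}$, so $d_*\le2e^{-L}$. Using (A.13) once more,
$$\|W^1_{0,2n}-W^0_{0,2n}\|\le4ne^{-L}\le4/n.\tag{A.14}$$

*Step 5: reduction to ranks.* Suppose that, for arbitrarily large $n$, some estimator has risk at most $\tau a^2/400$ under all the laws $P^i_f$, whatever the integers $j_\iota$. Let $\phi$ be the test that selects the $\gamma_i$ nearer to the $(1,1)$ entry of this estimator. By Markov's inequality, for large $n$ it errs with probability at most $1/8$ under every $P^i_f$.

For a set $\mathcal K=\{k_1<\dots<k_n\}$ of positive integers, let $\phi_{\mathcal K}(z_1,\dots,z_n)$ be the mean of $\phi$ when it is applied to the pairs $(z_l,Y_l)$ in random order. Here the $Y_l$ are independent and uniform on $[k_l,k_l+1)$. The functions
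$$(\theta^{(1)},\dots,\theta^{(n)})\mapsto\int\phi_{\mathcal K}\,dQ_{\theta^{(1)}}\cdots dQ_{\theta^{(n)}}$$
are affine in each argument and take values in $[0,1]$. They form a bounded subset of a finite-dimensional space, so they fall into finitely many classes of uniform diameter at most $1/8$.

Ramsey's theorem states that a finite coloring of the $n$-element subsets of $\mathbb N$ is constant on the $n$-element subsets of some infinite set. Color each $\mathcal K$ by its class, and take $j_1<j_2<\cdots$ to be such an infinite set. Put $\phi_*=\phi_{\{j_1,\dots,j_n\}}$.

Generate a sample from $P^i_f$ by taking $\iota_l=\lceil JX_l\rceil$, with $X_1,\dots,X_n$ independent and uniform on $(0,2)$. Outside an event of probability at most $(n^2+nN_0)/J=o(1)$, the $\iota_l$ are distinct and $f(\iota_l/J)=f(X_l)$ whenever $X_l<1$. In that case the conditional means of $\phi$ and $\phi_*$, given the ordered $X_l$, differ by at most $1/8$. Here $\phi_*$ is applied to the $z_l$ arranged in the order of the $X_l$. By (A.11), replacing $Q_{-\bar\theta}$ with $Q_{-\theta^*}$ changes the law of the sample by $O(aL)=o(1)$ in total variation.

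Consequently, uniformly in good $f$, the test $\phi_*$ errs with probability at most $1/4+o(1)$ on the following sequence: order the $X_l$, and attach to each a draw from $Q^i_{f(X_l)}$ if $X_l<1$, or from $Q_{-\theta^*}$ if $X_l>1$.

This sequence can be simulated from the word of the $(0,2n)$-block, without knowing $i$ or $f$. Since $S\ge2n$, the word has at least $n$ entries with probability $1-o(1)$. Draw $n_1\sim\operatorname{Bin}(n,1/2)$, keep a uniformly chosen subsequence of length $n_1$, and append $n-n_1$ independent draws from $Q_{-\theta^*}$.

As $f$ is good with probability $1-o(1)$, we have obtained a test between $W^0_{0,2n}$ and $W^1_{0,2n}$ whose two error probabilities add up to at most $1/2+o(1)$. This contradicts (A.14). The minimax risk is therefore at least $\tau a^2/400$ for all large $n$, which proves the theorem. □
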